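\documentclass{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\bZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\ra{\rightarrow}
\def\iso{\cong}
\def\wt{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[3-Sasakian homology spheres]{On 3-Sasakian homology spheres and
  Mumford's criterion\\ for symplectic singularities}
\author{Claude}
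\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a 3-Sasakian manifold with the integral homology of a
  sphere is the round sphere as soon as it has one Killing field
  besides the three Reeb fields. This holds in every dimension. In
  particular, no exotic sphere carries such a metric. The Killing
  field gives a second grading of the coordinate ring of the
  hyperk\"ahler cone, and we filter the cone by unstable loci of the
  associated $\bC^*$-action. The topological assumption forces each
  term of the filtration to be, after normalization, a product along
  the smooth locus of the preceding term. Twistor lines then force all
  the factors to be vector spaces. As an application we obtain
  Mumford's smoothness criterion for isolated symplectic singularities
  with an action of a 2-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
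In 1961 Mumford proved that a point of a normal complex surface is
smooth if its link is a sphere, \cite{Mum}. Five years later Brieskorn
showed that this fails in all higher dimensions, and that even exotic
spheres occur as links, \cite{Bri}. A Ricci-flat K\"ahler cone metric
does not restore the criterion. Boyer, Galicki and Koll\'ar,
\cite{BGK}, found Sasaki--Einstein metrics on many of Brieskorn's
spheres, and Collins and Sz\'ekelyhidi, \cite{CSz}, found infinitely
many on $S^5$ which are invariant under a 2-dimensional torus.

This leaves the question of what happens for hyperk\"ahler cones. Their
links are the 3-Sasakian manifolds, see \cite{BG99} and
\cite[Ch.~13]{BG08}. Thus one asks whether a sphere, standard or
exotic, has a 3-Sasakian metric other than the round one. By a recent
theorem of Odaka, \cite{Oda}, every symplectic singularity in the sense
of Beauville, \cite{Bea}, is a hyperk\"ahler cone. So this is also the
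question of Mumford's criterion for isolated symplectic singularities.

The restrictions on Betti numbers found by Galicki and Salamon,
\cite{GS}, say nothing about spheres. If the canonical action of
$Sp(1)$ is free then the metric is round by a theorem of Salamon,
\cite{Sal}. Otherwise the cohomology has been calculated for particular
families, such as the toric 7-manifolds, \cite{BGMR}, \cite{Hep}. Some
of these families come very close to spheres. For every $k\geq 2$
Grove, Wilking and Ziller, \cite{GWZ}, exhibit a 2-connected 3-Sasakian
7-manifold $P_k$ of cohomogeneity one with $H_3(P_k,\bZ)=\bZ/k$. New
isolated symplectic singularities continue to be found, \cite{BBF},
\cite{HKLS}, and no classification is available.

\subsection{Homology spheres with a Killing field}
Every 3-Sasakian manifold has three linearly independent Killing
fields, the Reeb fields, which generate the action of $Sp(1)$. We
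answer the above question for all metrics which have a fourth one.

\begin{theorem}\label{main}
  Let $M$ be a closed 3-Sasakian manifold which has the integral
  homology of a sphere. If the isometry group of $M$ has dimension
  greater than 3 then $M$ is isometric to the unit sphere.
\end{theorem}

There is no assumption on the dimension of $M$, on the isotropy groups
of $Sp(1)$, or on the zeros of the Killing field. The manifolds $P_k$
show that integral homology cannot be replaced by homology with
coefficients in $\bZ[1/p]$, for any prime $p$. The Poincar\'e sphere is
3-Sasakian and its isometry group is $SO(3)$, so in dimension 3 the
assumption on isometries cannot be dropped. We do not decide whether it
can be dropped in higher dimensions: our method does not apply to
metrics whose only Killing fields are the Reeb fields.

The general strategy goes back to the work of Petrie, \cite{Pet}, and
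Hattori, \cite{Hat}, on circle actions on cohomology projective spaces.
Circle and torus actions on smooth quaternion-K\"ahler manifolds and
their twistor spaces have been studied by Battaglia, \cite{Bat}, and by
Buczy\'nski, Wi\'sniewski and Weber, \cite{BWW}. In our situation the
twistor space is an orbifold with unknown isotropy groups, and the whole
problem is to show that they are trivial. Instead of comparing weights
at fixed points we determine the closures of the Bia{\l}ynicki-Birula
cells, \cite{BB}, and of their intersections, along a single twistor
line.

\subsection{Contents of the paper}
Section \ref{prelim} collects the facts about hyperk\"ahler cones and
about group actions on homology spheres which we need. It ends with a
formula for the volume of a cone over a homology sphere.

In Section \ref{bigraded} we consider such a cone $X$ with a second
grading; the metric plays no role there. The points with
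positive-dimensional stabilizer form finitely many subcones $X_\lambda$,
ordered by a rational number $\lambda$. Intersections of unstable loci
give a filtration of $X$ in which each step adds one $X_\lambda$. To
each step we attach positive multiplicities, and the volume formula
implies that all of them are equal to one. This yields a local product
structure, Proposition \ref{product}.

The hyperk\"ahler structure enters in Section \ref{linear}. We use the
symplectic form to find functions of degree one on the $X_\lambda$ with
the smallest $|\lambda|$. Then we move outwards through the filtration,
using the fact that the normal bundle of a twistor line is a sum of
copies of $\cO(1)$. This proves Theorem \ref{main}.

In the last section we combine Theorem \ref{main} with \cite{Oda} and
obtain our second result, whose statement does not involve a metric.

\begin{theorem}\label{mumford}
  Let $(Y,y)$ be an isolated symplectic singularity whose analytic germ
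  has an effective action of a compact 2-dimensional torus by
  holomorphic automorphisms. If the link of $(Y,y)$ is an integral
  homology sphere then $Y$ is smooth at $y$.
\end{theorem}

The torus is not required to preserve the symplectic form, not even up
to a scalar.

\subsection{Notation}
Varieties are complex and reduced, but they may be reducible. A
\emph{cone} is an affine variety $V$ of pure dimension with a grading
$\bC[V]=\bigoplus_{k\geq 0}\bC[V]_k$ such that $\bC[V]_0=\bC$. We call
the associated action of $\bC^*$ the \emph{dilation} and write it as
$t\cdot x$. Its fixed point is the vertex $0$, and
$V^\circ=V\setminus\{0\}$. The \emph{link} of $V$ is
$V^\circ/\bR_{>0}$. The group of $m$-th roots of unity is denoted by
$\mu_m$; it always acts by dilation. By $\wt V$ we denote the
normalization of $V$. A germ of a holomorphic function at the vertex is
the sum of its homogeneous components, which are regular functions.

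We say that a cone $V$ of positive dimension is \emph{sphere-like} if
$V^\circ$ is smooth and the link is an integral homology sphere. Then
$V$ is irreducible and locally irreducible, and $\wt V\ra V$ is a
bijection and an isomorphism over $V^\circ$. We say that $V$ is
\emph{linear} if $\wt V\iso\bC^d$ with all coordinates of degree one.

We identify $\bC^*$-equivariant holomorphic vector bundles on
$\bC^2\setminus\{0\}$ with vector bundles on $\bP^1$, so that invariant
sections become global sections. A line bundle with a frame $e$ for
which the invariant sections are $fe$, with $f$ of degree $k$, becomes
$\cO(k)$. For example, the tangent bundle of $\bC^2\setminus\{0\}$
becomes $\cO(1)^{2}$.

\section{Preliminaries}\label{prelim}

\subsection{The hyperk\"ahler cone}\label{cone}
We refer to \cite[Ch.~13]{BG08} for the facts in this paragraph. Let $M$
be a closed connected 3-Sasakian manifold of dimension $4n-1$. This
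means that the cone metric $dr^2+r^2g_M$ on $X^\circ=\bR_{>0}\times M$
is hyperk\"ahler, so that the quaternions $\bH$ act on the tangent
bundle of $X^\circ$ by parallel endomorphisms. The Ricci tensor of $M$
is $(4n-2)g_M$. The Euler field $\theta=r\partial_r$ satisfies
$\nabla\theta=\mathrm{id}$, hence
\begin{equation}\label{nabla}
  \nabla(q\theta)=q\qquad\text{for }q\in\bH.
\end{equation}
The fields $q\theta$ are the fundamental fields of a left action of
$\bH^*=\bR_{>0}\times Sp(1)$ on $X^\circ$. The action has finite
stabilizers and $Sp(1)$ acts by isometries. We always use the complex
structure $i\in\bH$. Then $X=X^\circ\cup\{0\}$ is a normal cone of
dimension $2n$, with dilation given by $\bC^*\subset\bH^*$. The quotient
$Z=X^\circ/\bC^*$ is the twistor space. The holomorphic symplectic form
$\omega$ on $X^\circ$ has degree 2.

\begin{lemma}\label{circle}
  Suppose that $M$ satisfies the assumptions of Theorem \ref{main} and
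  is not the unit sphere. Then there is a non-trivial holomorphic circle
  action on $X^\circ$ which commutes with $\bH^*$ and preserves
  $\omega$.
\end{lemma}

\begin{proof}
  Suppose that $M$ has constant curvature, so $M=S^{4n-1}/\Gamma$ with
  $\Gamma\neq 1$ perfect. By a theorem of Zassenhaus,
  \cite[Ch.~6]{Wolf}, $\Gamma$ is the binary icosahedral group. If $n>1$
  then $H_3(M,\bZ)=H_3(\Gamma,\bZ)=\bZ/120$. If $n=1$ then $M$ is the
  Poincar\'e sphere, whose isometry group has dimension 3. Both cases
  are excluded.

  Thus the curvature is not constant. A theorem of Tanno, \cite{Tan},
  see also \cite[Sect.~13.4]{BG08}, says that in this case the Lie
  algebra of Killing fields is the direct sum of $\mathfrak{sp}(1)$ and
  of its centralizer. So a circle acts non-trivially on $M$ by
  isometries which commute with $Sp(1)$. Its extension to $X^\circ$
  preserves the metric and the fields $q\theta$. By \eqref{nabla} it
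  preserves the hyperk\"ahler structure.
\end{proof}

\subsection{Twistor planes}
We identify $\bH$ with $\bC^2$ by writing $q=u+wj$. For $x\in X^\circ$
we consider the orbit map
$$\iota_x:\bC^2\setminus\{0\}=\bH^*\ra X^\circ,\qquad
\iota_x(q)=q\cdot x.$$
Its differential is $\bH$-linear and injective. Therefore $\iota_x$ is a
$\bC^*$-equivariant holomorphic immersion. Its image $P_x$ is a closed
complex submanifold of $X^\circ$, which we call a \emph{twistor plane}.
It is the cone over a twistor line. The following is the standard
description of the normal bundle of such a line, in a form which holds
also when $x$ has a non-trivial stabilizer.

\begin{lemma}\label{plane}
  We have $\iota_x^*TX^\circ\iso\cO(1)^{2n}$ and
  $\iota_x^*\omega=c\,du\wedge dw$ with a constant $c\neq 0$.
\end{lemma}

\begin{proof}
  By \eqref{nabla} the curvature tensor annihilates the fields
  $q\theta$, and by its symmetries it does so in every argument. Hence
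  the Levi-Civita connection pulls back to a flat connection over the
  simply connected manifold $\bH^*$. A parallel section $v$ is
  holomorphic, and its Lie derivative along $\theta$ is
  $\nabla_\theta v-\nabla_v\theta=-v$, as for a constant vector field on
  $\bC^2$. So a parallel frame gives the first claim. The form $\omega$
  is non-degenerate on every quaternionic line, and the coefficient of
  $du\wedge dw$ has degree zero. This gives the second claim.
\end{proof}

\subsection{Group actions on homology spheres}
We will use the following classical results of Smith and Borel, see
\cite[Ch.~III, Sects.~7 and 10]{Bre} and \cite[Ch.~XIII]{Bor}. The empty
set counts as a sphere of dimension $-1$.

\begin{theorem}\label{smith}
  Let a compact Lie group $G$ act smoothly on a closed manifold $N$.
  \begin{enumerate}
  \item If $G$ is a finite $p$-group and $N$ is a mod $p$ homology
    sphere then so is $N^G$.
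  \item If $G$ is a circle and $N$ is an integral homology sphere then
    so is $N^G$.
  \item If $G$ is a 2-dimensional torus, $N$ is a rational homology
    sphere and $N^G=\emptyset$, then
    $\dim N+1=\sum_S(\dim N^S+1)$, where $S$ runs over all circle
    subgroups of $G$.
  \end{enumerate}
\end{theorem}

\subsection{The volume of a cone}
Let $V$ be a cone of dimension $d$. Homogeneous functions
$f_1,\dots,f_d$ of positive degrees $k_1,\dots,k_d$ which have no common
zero on $V^\circ$ define a finite morphism $f:V\ra\bC^d$. We set
\begin{equation}\label{vol}
  \vol(V)=\frac{\deg f}{k_1\cdots k_d}.
\end{equation}
This number is the value at $z=1$ of $(1-z)^d\sum_k\dim\bC[V]_k\,z^k$,
so it does not depend on $f$. For a sphere-like cone it is given by the
same formula as for a graded vector space. Results of this kind are
familiar in the theory of transformation groups, cf.~\cite{CSk}; we
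include a proof.

\begin{lemma}\label{volume}
  If $V$ is sphere-like then
  $$\vol(V)^{-1}=\prod_{p\ {\rm prime}}\ \prod_{j\geq 1}\
  p^{\,\dim V^{\mu_{p^j}}}.$$
\end{lemma}

\begin{proof}
  Fix a prime $p$ and take cohomology with coefficients in the
  localization $\bZ_{(p)}$. Let $N$ be a closed manifold of dimension
  $2d-1$ which is a mod $p$ homology sphere, with a circle action
  without fixed points. The fundamental class of $N$ transgresses to
  $a\,h^d$, where $h$ generates $H^2(BS^1)$. We have $a\neq 0$ because
  there are no fixed points, and the Gysin sequence gives
  $H^*_{S^1}(N)=\bZ_{(p)}[h]/(a\,h^d)$. Let $\nu(N)$ be the $p$-adic
  valuation of $a$, and put $\nu(\emptyset)=0$. Then $H^{2m}_{S^1}(N)$
  has order $p^{\nu(N)}$ for $m\gg 0$.

  By Theorem \ref{smith} the set $F=N^{\mu_p}$ is a mod $p$ homology
  sphere. Its dimension is odd, say $2e-1$, since the circle acts on it
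  without fixed points. The stabilizers of points outside $F$ have order
  prime to $p$, so $H^*_{S^1}(N,F)=H^*(N/S^1,F/S^1)$ vanishes in large
  degrees. Hence $\nu(N)=\nu(F)$. The circle $S^1/\mu_p$ acts on $F$,
  and the generator of the second cohomology of its classifying space
  pulls back to $ph$. So $\nu(F)=e+\nu'(F)$, where $\nu'$ refers to the
  action of $S^1/\mu_p$. Repeating this argument we get
  $$\nu(N)=\sum_{j\geq 1}\tfrac12\bigl(\dim N^{\mu_{p^j}}+1\bigr).$$

  Now let $N$ be the link of $V$ and use integral coefficients, so that
  $a\in\bZ$. The morphism $f$ induces an equivariant map of degree
  $\deg f$ from $N$ to the unit sphere of the representation with
  weights $k_1,\dots,k_d$. The fundamental class of that sphere
  transgresses to $\pm k_1\cdots k_d\,h^d$. By naturality
  $|a|\deg f=k_1\cdots k_d$, that is $|a|=\vol(V)^{-1}$.
\end{proof}

\begin{corollary}\label{criterion}
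  Let $V$ be sphere-like. If the functions of degree one on $\wt V$ have
  no common zero except the vertex then $V$ is linear.
\end{corollary}

\begin{proof}
  General functions $f_1,\dots,f_d$ of degree one define a finite
  morphism $\wt V\ra\bC^d$ of degree $\vol(\wt V)=\vol(V)$. By Lemma
  \ref{volume} this is at most 1. A finite birational morphism onto
  $\bC^d$ is an isomorphism.
\end{proof}

\section{The bigraded coordinate ring}\label{bigraded}

In this section $X$ is any sphere-like cone with a second action of
$\bC^*$, written $t*x$, which commutes with the dilation. Thus
$\bT=(\bC^*)^2$ acts on $X$ and $\bC[X]=\bigoplus\bC[X]_{k,l}$, where
$f\in\bC[X]_{k,l}$ satisfies $f(t\cdot x)=t^kf(x)$ and
$f(t*x)=t^lf(x)$. If $k>0$ then we say that $f$ has \emph{slope} $l/k$.

\subsection{Orbit cones and fixed loci}
For $x\in X^\circ$ let $\lambda_-(x)\leq\lambda_+(x)$ be the smallest
and the largest slope of a function which does not vanish at $x$. They
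exist because $\bC[X]$ is finitely generated. They describe the two rays
of the orbit cone of $x$ in the sense of \cite{BH}. For $\lambda\in\bQ$
we set
$$X_\lambda=\{x\in X^\circ:\ \lambda_-(x)=\lambda_+(x)=\lambda\}\cup\{0\},
\qquad m_\lambda=\dim X_\lambda.$$
This is the fixed locus of the 1-dimensional subtorus
$\bT_\lambda\subset\bT$ on which the characters of slope $\lambda$ are
trivial. Let $\Lambda$ be the finite set of those $\lambda$ for which
$m_\lambda>0$. By Theorem \ref{smith} the cones $X_\lambda$, for
$\lambda\in\Lambda$, are sphere-like and
\begin{equation}\label{borel}
  \sum_{\lambda\in\Lambda}m_\lambda=\dim X.
\end{equation}

If $\lambda$ is one of $\lambda_\pm(x)$ then the $\bT_\lambda$-orbit of
$x$ has a limit point. At this point the functions of slope $\lambda$
have the same values as at $x$, and the functions of other slopes
vanish. So the limit lies in $X_\lambda^\circ$. In particular
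$\lambda_\pm(x)\in\Lambda$.

\begin{proposition}\label{multiplicative}
  We have $\vol(X)=\prod_{\lambda\in\Lambda}\vol(X_\lambda)$.
\end{proposition}

\begin{proof}
  The link of $X^{\mu_{p^j}}$ is a mod $p$ homology sphere, hence a
  rational homology sphere. The maximal compact subgroup of $\bT$ acts
  on it without fixed points. So Theorem \ref{smith} gives
  $\dim X^{\mu_{p^j}}=\sum_\lambda\dim X_\lambda^{\mu_{p^j}}$. Now we
  apply Lemma \ref{volume} to $X$ and to every $X_\lambda$.
\end{proof}

\subsection{Unstable loci}
By an \emph{interval} we mean a non-empty set $I$ of consecutive
elements of $\Lambda$. We define
$$V_I=\{x\in X^\circ:\ \lambda_-(x),\lambda_+(x)\in I\}\cup\{0\},
\qquad m_I=\sum_{\lambda\in I}m_\lambda.$$
Thus $V_{\{\lambda\}}=X_\lambda$ and $V_\Lambda=X$. If $I$ is a proper
initial interval then $V_I\cup V_{\Lambda\setminus I}$ is the unstable
locus for a character of $\bT$ whose slope separates $I$ from
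$\Lambda\setminus I$.

For every $\lambda\in\Lambda$ we choose $m_\lambda$ functions on $X$, of
slope $\lambda$, with no common zero on $X_\lambda^\circ$. We denote
this collection by $f_\lambda:X\ra\bC^{m_\lambda}$ and put
$f_I=(f_\lambda)_{\lambda\in I}$.

\begin{lemma}\label{dimension}
  The set $V_I$ is the common zero locus of the $f_\lambda$ with
  $\lambda\notin I$. It has pure dimension $m_I$, and the morphism
  $f_I:V_I\ra\bC^{m_I}$ is finite.
\end{lemma}

\begin{proof}
  Let $x\in X^\circ$. Then $f_\lambda(x)=0$ for $\lambda$ outside
  $[\lambda_-(x),\lambda_+(x)]$. By passing to the limit points we see
  that $f_\lambda(x)\neq 0$ for $\lambda=\lambda_\pm(x)$. This proves
  the first claim, and it shows that $f_I$ vanishes on $V_I$ at the
  vertex only. Hence $f_I$ is finite on $V_I$ and $\dim V_I\leq m_I$. By
  \eqref{borel} the set $V_I$ is defined by $\dim X-m_I$ equations, so
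  none of its components has smaller dimension.
\end{proof}

We give $V_I$ the reduced structure. By $d_I$ we denote the degree of
$f_I:V_I\ra\bC^{m_I}$, and we write $d_\lambda$ for $d_{\{\lambda\}}$.
In view of \eqref{vol}, Proposition \ref{multiplicative} says that
\begin{equation}\label{degrees}
  d_\Lambda=\prod_{\lambda\in\Lambda}d_\lambda.
\end{equation}

Let $\lambda$ be an endpoint of an interval $I$ with at least two
elements, and let $I'=I\setminus\{\lambda\}$. The non-zero weights of
$\bT_\lambda$ on $\bC[V_I]$ all have the same sign. So passing to the
limit defines a $\bT$-equivariant retraction
$$\pi_\lambda:V_I\ra X_\lambda,\qquad\text{with}\qquad
f_\lambda\circ\pi_\lambda=f_\lambda\quad\text{and}\quad
\pi_\lambda^{-1}(0)=V_{I'}.$$
By Lemma \ref{dimension} every component of $V_I$ dominates $X_\lambda$.
Hence $\pi_\lambda$ lifts to $\wt\pi_\lambda:\wt V_I\ra\wt X_\lambda$.

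\subsection{The product structure}

\begin{proposition}\label{product}
  In the above situation $d_I=d_{I'}d_\lambda$. Moreover, let $v$ be a
  smooth point of $V_{I'}$. Then $V_I$ is locally irreducible at $v$.
  The germ of $\wt V_I$ over $v$ is isomorphic to the germ of
  $V_{I'}\times\wt X_\lambda$ at $(v,0)$, in such a way that
  $\wt\pi_\lambda$ is the second projection and the normalization map is
  the identity on $V_{I'}\times\{0\}$.
\end{proposition}

\begin{proof}
  Let $W_1,\dots,W_r$ be the components of $V_{I'}$. Let
  $\sum\kappa_i[W_i]$ be the intersection cycle of the $m_\lambda$
  divisors which $f_\lambda$ defines on $V_I$. The projection formula
  for $f_I$ gives
  \begin{equation}\label{cycle}
    d_I=\sum_i\kappa_i\deg(f_{I'}|_{W_i}).
  \end{equation}

  Suppose that $v\in W_i$. By extending local coordinates of $V_{I'}$ we
  get a holomorphic retraction $\rho$ of a neighbourhood of $v$ in $V_I$
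  onto a neighbourhood of $v$ in $V_{I'}$. The fibre of
  $$(\rho,\pi_\lambda):(V_I,v)\ra(V_{I'}\times X_\lambda,(v,0))$$
  over $(v,0)$ consists of $v$ alone, so this map of germs is finite.
  Its target is irreducible of dimension $m_I$, so every branch of $V_I$
  maps onto it. Let $e\geq 1$ be the degree of the map. On the target
  the functions $f_\lambda$ define the cycle
  $d_\lambda[V_{I'}\times\{0\}]$, and they pull back to $f_\lambda$. The
  projection formula now gives $\kappa_i=e\,d_\lambda$.

  Every $W_i$ contains smooth points of $V_{I'}$. So \eqref{cycle}
  implies that $d_I\geq d_{I'}d_\lambda$, and that equality holds only
  if $e=1$ for every $v$. The pair $I'\subset I$ is a part of a chain of
  intervals which starts with a single element, ends with $\Lambda$, and
  adds one element at each step. The product of the inequalities for all
  steps is $d_\Lambda\geq\prod d_\lambda$. By \eqref{degrees} each of
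  them is an equality.

  Thus $e=1$. So $V_I$ has one branch at $v$, and $(\rho,\pi_\lambda)$
  is finite and bimeromorphic. It induces an isomorphism of
  normalizations, and this isomorphism has the required properties.
\end{proof}

\begin{corollary}\label{two}
  Let $\lambda$ and $\lambda'$ be consecutive in $\Lambda$. Then the
  normalization of $V_{\{\lambda,\lambda'\}}$ is a $\bT$-equivariant
  finite bijection
  $$\phi:\wt X_\lambda\times\wt X_{\lambda'}\ra
  V_{\{\lambda,\lambda'\}}$$
  whose inverse, as a map of sets, is $(\pi_\lambda,\pi_{\lambda'})$. In
  particular $\phi(x,0)=x$ and $\phi(0,y)=y$.
\end{corollary}

\begin{proof}
  The morphism $(\pi_\lambda,\pi_{\lambda'}):V_{\{\lambda,\lambda'\}}\ra
  X_\lambda\times X_{\lambda'}$ is finite by Lemma \ref{dimension}. Its
  degree is $d_{\{\lambda,\lambda'\}}/(d_\lambda d_{\lambda'})=1$. So
  the source is irreducible and has the same normalization as the
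  target. The composition $(\pi_\lambda,\pi_{\lambda'})\circ\phi$ is
  bijective and $\phi$ is surjective, hence both maps are bijective.
\end{proof}

\begin{example}\label{brieskorn}
  Let $p,q\geq 2$ be coprime. The hypersurface $x_1x_2+x_3^p+x_4^q=0$,
  with coordinates of degrees $(pq,pq,2q,2p)$, is sphere-like. Let the
  second action have weights $(1,-1,0,0)$. The cones $X_\lambda$ are the
  first two coordinate axes and the curve $x_3^p+x_4^q=0$. Their volumes
  are $1/pq$, $1/pq$ and $1/2$, and $\vol(X)=1/(2p^2q^2)$. For
  $1/2<p/q<2$ these cones have Ricci-flat K\"ahler cone metrics,
  \cite{CSz}. So the results of this section do not imply smoothness,
  even in the presence of such a metric.
\end{example}

\section{Linearity of the fixed loci}\label{linear}

Now let $X$ be the hyperk\"ahler cone over a 3-Sasakian integral
homology sphere, with a circle action as in Lemma \ref{circle}. The
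circle acts on the finite-dimensional spaces $\bC[X]_k$. So its action
extends to an action of $\bC^*$ and we are in the situation of Section
\ref{bigraded}. The form $\omega$ has bidegree $(2,0)$. Our aim is to
show that every $X_\lambda$ is linear.

\subsection{Twistor planes through the fixed loci}
Let $\mathbf m\in\bC[X]_{2,0}$ be the function obtained by evaluating
$\omega$ on the holomorphic vector fields which generate the two actions
of $\bC^*$. Up to a constant factor it is the complex moment map.

\begin{lemma}\label{slopes}
  Let $x\in X_\lambda^\circ$. Then the following holds.
  \begin{enumerate}
  \item For $z\in P_x$ we have $|\lambda_\pm(z)|\leq|\lambda|$, and
    $\iota_x(0,1)\in X^\circ_{-\lambda}$. In particular
    $\Lambda=-\Lambda$.
  \item If $\lambda\neq 0$ then a function of slope $\lambda$, or
    $-\lambda$, pulls back under $\iota_x$ to a function of $u$ alone,
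    or of $w$ alone, respectively.
  \item $\iota_x^*\mathbf m=-2c\lambda\,uw$, with $c\neq 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For real $\tau$ we have $e^{i\tau}*x=e^{i\lambda\tau}\cdot x$. Since
  the circle commutes with $\bH^*$,
  $$e^{i\tau}*\iota_x(u,w)=(u+wj)e^{i\lambda\tau}\cdot x=
  \iota_x(e^{i\lambda\tau}u,\,e^{-i\lambda\tau}w).$$
  So a function of bidegree $(k,l)$ pulls back to a combination of
  monomials $u^\alpha w^\beta$ with $\alpha+\beta=k$ and
  $\lambda(\alpha-\beta)=l$. This gives (1) and (2). The two vector
  fields correspond to $u\partial_u+w\partial_w$ and
  $\lambda(u\partial_u-w\partial_w)$, so (3) follows from Lemma
  \ref{plane}.
\end{proof}

\begin{definition}
  We say that $V_I$ is \emph{straight} along a twistor plane $P_x$ if
  $P_x$ is contained in the smooth locus of $V_I$ and
  $\iota_x^*TV_I\iso\cO(1)^{m_I}$.
\end{definition}

A homomorphism between sums of copies of $\cO(1)$ is given by a constant
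matrix. Hence, if $V_I$ is straight along $P_x$, the normal bundles of
$P_x$ in $V_I$ and of $V_I$ in $X$ both pull back to sums of copies of
$\cO(1)$.

\begin{proposition}\label{start}
  If $0\in\Lambda$ then $X_0$ is straight along $P_x$ for every
  $x\in X_0^\circ$. If $0\notin\Lambda$ and $\lambda$ is the smallest
  positive element of $\Lambda$, then $X_\lambda$ and $X_{-\lambda}$ are
  linear, and $V_{\{-\lambda,\lambda\}}$ is straight along $P_x$ for
  every $x\in X_\lambda^\circ$.
\end{proposition}

\begin{proof}
  In the first case $P_x\subset X_0^\circ$ by Lemma \ref{slopes}. The
  tangent bundle of the fixed locus $X_0^\circ$ is an equivariant direct
  summand of the restriction of $TX^\circ$. So the claim follows from
  Lemma \ref{plane}.

  In the second case put $V=V_{\{-\lambda,\lambda\}}$, and let
  $\phi:\wt X_\lambda\times\wt X_{-\lambda}\ra V$ be the map of
  Corollary \ref{two}. A function of degree $k$ on $\wt X_{\pm\lambda}$
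  has bidegree $(k,\pm k\lambda)$. Since $\mathbf m$ has bidegree
  $(2,0)$ we get
  $$\phi^*\mathbf m\in\bC[\wt X_\lambda]_1\otimes
  \bC[\wt X_{-\lambda}]_1.$$
  Take $x\in X_\lambda^\circ$ and put $y=\iota_x(0,1)$. By Lemma
  \ref{slopes} the plane $P_x$ lies in $V$, and the two retractions send
  $\iota_x(u,w)$ to $u\cdot x$ and to $w\cdot y$. Therefore
  \begin{equation}\label{lift}
    \iota_x(u,w)=\phi(u\cdot x,\,w\cdot y).
  \end{equation}
  In particular $\mathbf m(\phi(x,y))\neq 0$, so some function of degree
  one on $\wt X_\lambda$ does not vanish at $x$. As $x$ was arbitrary,
  $X_\lambda$ is linear by Corollary \ref{criterion}. The same argument
  applies to $X_{-\lambda}$.

  Thus the source of $\phi$ is a vector space with coordinates of degree
  one. By \eqref{lift} the differential of $\phi$ defines a homomorphism
  $\cO(1)^{\dim V}\ra\iota_x^*TX^\circ\iso\cO(1)^{2n}$, which has
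  constant rank. It is injective at $(x,y)$, because
  $(\pi_\lambda,\pi_{-\lambda})\circ\phi$ is a local isomorphism there.
  So the finite bijection $\phi$ is an immersion over $P_x$. It follows
  that $V$ is smooth along $P_x$ and that
  $\iota_x^*TV\iso\cO(1)^{\dim V}$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{step}
  Let $\lambda$ be an endpoint of an interval $I$, and assume that
  $I'=I\setminus\{\lambda\}$ is non-empty. If $V_{I'}$ is straight along
  a twistor plane $P=P_x$ then $X_\lambda$ is linear and $V_I$ is
  straight along $P$.
\end{proposition}

\begin{proof}
  Let $U$ be the connected component of the smooth locus of
  $V_{I'}^\circ$ which contains $P$. By $N$ we denote the normal bundle
  of $U$ in $X^\circ$ and by $\cI$ the ideal sheaf of $V_{I'}$ in $X$.

  Take $y\in X_\lambda^\circ$ and let $a$ be the order of its stabilizer
  under dilation. The normalization of the closure of the orbit of $y$
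  is an equivariant morphism $\gamma:\bC\ra\wt X_\lambda$, where the
  coordinate $s$ of $\bC$ has degree $a$. We consider the fibre product
  and its natural map to $X$,
  $$W=\wt V_I\times_{\wt X_\lambda}\bC,\qquad \psi:W\ra X.$$
  The dilation acts on $W$ and $\psi$ is equivariant. By Proposition
  \ref{product}, near $\psi^{-1}(U)$ the space $W$ is smooth, the
  function $s$ is a submersion, and $\psi$ maps the divisor $s=0$
  isomorphically onto $U$. The normal bundle $\cL$ of $U$ in $W$ has the
  frame $\partial_s$, so $\iota_x^*\cL\iso\cO(a)$.

  If $s\neq 0$ then the value of $\psi$ is not in
  $V_{I'}=\pi_\lambda^{-1}(0)$. So there is a largest integer $k\geq 1$
  such that $\psi^*\cI\subset(s^k)$ along $U$. The induced homomorphism
  $\cI/\cI^2\ra(s^k)/(s^{k+1})$ is a non-zero section $\sigma$ of
  $N\otimes\cL^{-k}$ over $U$, and it is invariant under dilation. Let
  $j\geq 0$ be the order of vanishing of $\sigma$ along $P$. The leading
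  Taylor coefficient of $\sigma$ is a non-zero invariant section of
  $$N\otimes\cL^{-k}\otimes\Sym^jN^*_{P/U}$$
  over $P$. Since $V_{I'}$ is straight along $P$, this bundle pulls back
  to a sum of copies of $\cO(1-ka-j)$. We conclude that
  $$k=a=1,\qquad j=0.$$
  Moreover $\iota_x^*\sigma$ is then a non-zero section of a trivial
  bundle on $\bP^1$, so it vanishes nowhere. In other words, at every
  point of $P$,
  \begin{equation}\label{transversal}
    d\psi\ \text{ maps the vectors not tangent to } U
    \text{ to vectors not tangent to } U.
  \end{equation}

  Fix $v\in P$ and a decomposition
  $\wt V_I\iso V_{I'}\times\wt X_\lambda$ over $v$ as in Proposition
  \ref{product}. By \eqref{transversal} there is a local section $g$ of
  $\cI$ whose pull-back to the curve $s\mapsto(v,\gamma(s))$ vanishes to
  order exactly one. The restriction of $g$ to
  $\{v\}\times\wt X_\lambda$ is a holomorphic germ at the vertex. Its
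  homogeneous component of degree one does not vanish on $\gamma$, hence
  it does not vanish at $y$. As $y$ was arbitrary, $X_\lambda$ is linear
  by Corollary \ref{criterion}.

  It follows that $\wt V_I$ is smooth over $P$. Every non-zero tangent
  vector of $\wt X_\lambda=\bC^{m_\lambda}$ at the vertex is tangent to
  one of the lines $\gamma$. So \eqref{transversal} shows that
  $\wt V_I\ra X$ is an immersion over $P$. Since $V_I$ is locally
  irreducible at the points of $P$, it is smooth there. Finally,
  $\iota_x^*TV_I$ is an extension of $\cO(1)^{m_\lambda}$ by
  $\cO(1)^{m_{I'}}$, and such an extension splits.
\end{proof}

\begin{corollary}\label{nonzero}
  The cone $X_\lambda$ is linear for every non-zero
  $\lambda\in\Lambda$.
\end{corollary}

\begin{proof}
  We start with the interval and a twistor plane from Proposition
  \ref{start}. Then we add the remaining elements of $\Lambda$ one at a
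  time, using Proposition \ref{step}.
\end{proof}

\subsection{The slope zero}
The cone $X_0$ is itself hyperk\"ahler, and it need not have any
symmetry. Nevertheless it is linear, because it can be pushed off the
vertex of $X$.

\begin{proposition}\label{zero}
  If $0\in\Lambda$ then $X_0$ is linear.
\end{proposition}

\begin{proof}
  The second action is non-trivial and $\Lambda=-\Lambda$, so $\Lambda$
  has a smallest positive element $\lambda$. Let
  $\phi:\wt X_0\times\wt X_\lambda\ra X$ be the map of Corollary
  \ref{two}, and write $\phi_y=\phi(\,\cdot\,,y)$. The restriction
  $\omega_0$ of $\omega$ to $X_0^\circ$ is symplectic, since
  $X_0^\circ$ is the fixed locus of a torus which preserves $\omega$.

  Fix $y\in X_\lambda^\circ$. The second action is trivial on $X_0$ and
  preserves $\omega$, so the form $\phi_{t*y}^*\omega$ on $X_0^\circ$
  does not depend on $t$. As $t\ra 0$ the point $t*y$ tends to the
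  vertex, and $\phi_0$ is the inclusion on $X_0^\circ$. Hence
  $$\phi_y^*\omega=\omega_0.$$

  Now $\phi_y$ sends the vertex of $\wt X_0$ to the smooth point $y$ of
  $X$. In local coordinates centred at $y$ we write
  $\omega=\sum g_{\alpha\beta}\,dz_\alpha\wedge dz_\beta$. Let
  $l_\alpha\in\bC[\wt X_0]_1$ be the component of degree one of the germ
  $\phi_y^*z_\alpha$. Comparing the components of degree 2 in the above
  equality we get
  $$\omega_0=\sum g_{\alpha\beta}(y)\,dl_\alpha\wedge dl_\beta.$$
  The contraction of $\omega_0$ with the Euler field is therefore
  $\sum g_{\alpha\beta}(y)(l_\alpha\,dl_\beta-l_\beta\,dl_\alpha)$. It
  vanishes nowhere on $X_0^\circ$. So the $l_\alpha$ have no common zero
  there, and Corollary \ref{criterion} applies.
\end{proof}

\subsection{The round sphere}

\begin{proof}[Proof of Theorem \ref{main}]
  Suppose that $M$ is not the unit sphere. Then Lemma \ref{circle}
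  provides a circle action. By Corollary \ref{nonzero} and Proposition
  \ref{zero} every $X_\lambda$, for $\lambda\in\Lambda$, is linear, so
  its volume is 1. Hence $\vol(X)=1$ by Proposition
  \ref{multiplicative}. By Lemma \ref{volume} this means that the
  dilation acts freely on $X^\circ$.

  Therefore $Z$ is a projective manifold of dimension $2n-1$ and
  $\bC[X]=\bigoplus_kH^0(Z,H^k)$ for an ample line bundle $H$. The
  nowhere vanishing form $\omega^n$ has degree $2n$, so
  $K_Z\iso H^{-2n}$. By the theorem of Kobayashi and Ochiai, \cite{KO},
  we have $(Z,H)\iso(\bP^{2n-1},\cO(1))$. In particular there is a
  non-zero holomorphic function of degree one on $X$. It is harmonic, so
  its restriction to $M$ is an eigenfunction of the Laplacian with
  eigenvalue $4n-1$. By Obata's theorem, \cite{Oba}, a closed manifold
  of dimension $m$ with $\mathrm{Ric}\geq m-1$ and with eigenvalue $m$
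  is the unit sphere. This is a contradiction.
\end{proof}

\begin{corollary}
  Every Killing field of a 3-Sasakian metric on an exotic sphere is a
  linear combination of the Reeb fields. The same holds for a non-round
  3-Sasakian metric on a standard sphere.
\end{corollary}

\section{Isolated symplectic singularities}\label{sing}

We need two more results. The first is the theorem of Odaka,
\cite[Cor.~1.3]{Oda}: a symplectic singularity is analytically
isomorphic to the germ of a hyperk\"ahler cone at its vertex. If the
singularity is isolated then this is the cone $X$ over a closed
3-Sasakian manifold $M$, as in Section \ref{cone}.

The second is Matsushima's theorem for Ricci-flat K\"ahler cones, see
\cite{MSY} and \cite[Appendix]{DS}. It says that the Lie algebra of
holomorphic vector fields on $X^\circ$ which commute with the dilation
is the complexification of the Lie algebra of those Killing fields of
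$M$ which commute with the Reeb field $i\theta$.

\begin{lemma}\label{torus}
  Let $X$ be a cone whose germ at the vertex has an effective
  holomorphic action of a compact 2-dimensional torus. Then the group of
  graded automorphisms of $R=\bC[X]$ has dimension at least 2.
\end{lemma}

\begin{proof}
  Let $\mathfrak m\subset R$ be the ideal of the vertex. Choose an
  integer $b$ greater than the degrees of all generators and relations
  in a homogeneous presentation of $R$. The rings $R$ and
  $R/\mathfrak m^b$ agree in degrees below $b$, so they have the same
  graded automorphisms. By Cartan's linearization theorem the torus acts
  faithfully on $\mathfrak m/\mathfrak m^2$. Thus the linear algebraic
  group $\Aut(R/\mathfrak m^b)$ has rank at least 2. The dilation is
  contained in one of its maximal tori, and this torus acts by graded
  automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mumford}]
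  By Odaka's theorem we may assume that $(Y,y)=(X,0)$, where $X$ is the
  cone over a 3-Sasakian integral homology sphere $M$. By Lemma
  \ref{torus} and Matsushima's theorem the Killing fields of $M$ which
  commute with $i\theta$ form a space of dimension at least 2. The
  centralizer of $i\theta$ in $\mathfrak{sp}(1)$ is a line. So the
  isometry group of $M$ has dimension greater than 3, and $M$ is the
  unit sphere by Theorem \ref{main}. Then $X^\circ$ is
  $\bR^{4n}\setminus\{0\}$ with a constant complex structure. Since $X$
  is normal we get $X\iso\bC^{2n}$.
\end{proof}

Example \ref{brieskorn} shows that Theorem \ref{mumford} fails for
rational Gorenstein singularities. The product of $\bC^2$ with the Du
Val singularity $E_8$ shows that it fails for symplectic singularities
which are not isolated.

\end{document}
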